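\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\IH}{I\!H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title[Cohomology of moduli of K3 surfaces with an involution]{Intersection cohomology of moduli spaces of del Pezzo pairs and of K3 surfaces with an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the intersection cohomology of the Baily--Borel compactification for each of the $75$ moduli spaces of K3 surfaces with an antisymplectic involution. It vanishes in odd degrees, it is of Tate type, and we list all the Betti numbers. This covers the spaces $P_d^\ast$ of del Pezzo pairs of every degree and answers, for intersection cohomology, a question raised by Pan--Si--Wu. The proof counts log del Pezzo pairs down to half the dimension of the moduli space and adds one correction from the Type II boundary.
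\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
By Nikulin \cite{Ni}, K3 surfaces with an antisymplectic involution form $75$ families. A family is determined by its invariant lattice $N=(r,a,\delta)$, or equivalently by $\delta$ and
\[ g=(22-r-a)/2,\qquad k=(r-a)/2 .\]
Let $T=N^\perp$ and $n=20-r$. We write $\cF_N=O^+(T)\backslash\mathcal D_T$ for the period space, which has dimension $n$, and $\cF_N^\ast$ for its Baily--Borel compactification. The lattice $(10-d,10-d,1)$ gives the compactification $P_d^\ast$ of the moduli space of del Pezzo pairs $(X,C)$ with $K_X^2=d$ and $C\in|-2K_X|$. The lattice $(2,2,0)$ gives the space $P_{8'}^\ast$ for $X=\PP^1\times\PP^1$.

Pan--Si--Wu \cite{PSW} computed the class numbers of the $P_d^\ast$. As their first further direction they ask for the topology of these moduli spaces, and in particular for the cohomology of the Baily--Borel compactification. The case $d=9$ goes back to Kirwan--Lee \cite{KL}; see Canning--Oprea--Pandharipande \cite{COP} for a correction concerning the open moduli space. Chow rings were computed for $d=9$ in \cite{COP} and for $N=U$ by Canning--Kong \cite{CK}. Kirwan's method has also been applied to cubic threefolds \cite{CGHL}, cubic fourfolds \cite{Si} and Enriques surfaces of degree two \cite{Fo}. It starts from a GIT quotient, and it needs a resolution of the period map to reach the Baily--Borel compactification. Our approach uses neither, which lets us treat all the families.

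\subsection{Main results}
Put $b_i=\dim \IH^i(\cF_N^\ast,\bQ)$, so that $b_i=b_{2n-i}$.

\begin{thm}\label{mthm1}
The odd intersection Betti numbers of $P_d^\ast$ vanish. The even ones up to the middle degree $n=10+d$ are
\[
\begin{array}{|c|cccccccccc|}\hline
d&b_0&b_2&b_4&b_6&b_8&b_{10}&b_{12}&b_{14}&b_{16}&b_{18}\\ \hline
1&1&3&5&8&10&11&&&&\\
2&1&3&7&12&18&20&21&&&\\
3&1&3&7&14&23&30&31&&&\\
4&1&3&8&16&29&38&42&42&&\\
5&1&4&10&21&35&48&54&54&&\\
6&1&4&11&21&34&45&56&58&58&\\
7&1&4&9&16&24&33&42&49&49&\\
8&1&3&6&9&13&17&22&26&29&29\\
8'&1&2&4&6&10&12&16&18&22&22\\
9&1&2&3&5&6&8&10&12&13&14\\ \hline
\end{array}
\]
\end{thm}

The column $b_2$ agrees with the class numbers in \cite[Theorem 1.1]{PSW}. Theorem \ref{mthm1} is part of the following result.

\begin{thm}\label{mthm2}
For each of the $75$ lattices $N$ we have $\IH^{2j+1}(\cF_N^\ast)=0$ and $\IH^{2j}(\cF_N^\ast)\cong\bQ(-j)^{\oplus b_{2j}}$. For $2j\le n$ we have $b_{2j}=p_0+\dots+p_j$, where the sequence $(p_0,p_1,\dots)$ is given below and is continued by zeros.
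{\small\[
\begin{array}{|l|l||l|l|}\hline
N&p_0,p_1,\dots&N&p_0,p_1,\dots\\ \hline
(1,1,1)&1,1,1,2,1,2,2,2,1,1&(7,5,1)&1,2,4,5,5,2\\
(2,0,0)&1,0,1,0,1,0,1,0,1&(7,7,1)&1,2,4,7,9,7,1\\
(2,2,0)&1,1,2,2,4,2,4,2,4&(8,4,1)&1,2,3,2,1\\
(2,2,1)&1,2,3,3,4,4,5,4,3&(8,6,1)&1,2,4,4,5,1\\
(3,1,1)&1,1,1,1,1,1,1,1&(8,8,1)&1,2,4,5,6,2,1\\
(3,3,1)&1,3,5,7,8,9,9,7&(9,3,1)&1,2,1\\
(4,2,1)&1,1,2,1,2,1,2&(9,7,1),(9,9,1)&1,2,2,3,2,1\\
(4,4,1)&1,3,7,10,13,11,11,2&(10,4,0),(10,6,0),(10,8,0)&1,0,1,0,1\\
(5,3,1)&1,2,3,3,3,2,1&(10,6,1),(10,8,1)&1,1,2,1,2\\
(5,5,1)&1,3,6,11,14,13,6&(11,5,1),(11,7,1),(11,9,1)&1,1,1,1\\
(6,2,0),(10,10,1)&1,1,1,1,1&(8,2,1),(10,4,1)&1,1,1\\
(6,4,0)&1,1,2,2,3,1&(12,4,1),(12,6,1),(12,8,1)&1,1,1\\
(6,4,1)&1,2,4,4,5,1,1&(9,1,1),(10,2,1),(11,3,1)&1,1\\
(6,6,1)&1,2,5,8,13,9,4&(13,3,1),(13,5,1),(13,7,1)&1,1\\
(7,3,1),(9,5,1)&1,2,2,2,1&\text{the other $31$ lattices}&1\\ \hline
\end{array}
\]}
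\end{thm}

The boundary has dimension at most one. So these numbers are also the ordinary Betti numbers of $\cF_N$ in degrees $\le n-2$, and of $\cF_N^\ast$ in degrees $\ge n+2$. Most cases of the last entry follow from known rings of modular forms, in particular those of Wang--Williams \cite{WW}.

The proof has two parts. By purity and duality, $\IH^\ast(\cF_N^\ast)$ is determined by one half of the Hodge--Euler characteristic of $\cF_N$ and by a single integer $\kappa_N$, which we read off from the cusps classified by Alexeev--Engel \cite{AE}. Recovering cohomology from a count and purity is a familiar device for moduli of curves, see \cite{BT}. We then compute that half by stratifying $\cF_N$ according to the quotient surface. Loci of codimension greater than $n/2$ can be discarded, and only a short list of non-klt pairs remains to be removed.

\subsection*{Further directions}
We do not determine the ordinary cohomology outside the ranges above, the ring structure, or the Chow rings. The first of these requires the cohomology of the links of the Type III points.

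\subsection*{Organization of the paper}
The ground field is $\mathbb C$. In \S\ref{prelim} we fix the counting rules and the moduli stacks, and in \S\ref{boundary} we treat the boundary. Gorenstein pairs and pairs of index two are counted in \S\ref{gor} and \S\ref{indextwo}. The lattices with $g\le2$ are treated in \S\ref{low}. The results are assembled in \S\ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{Counting with Hodge structures}
We work in the Grothendieck ring of polarizable rational Hodge structures, completed with respect to the weight. Put $q=\bQ(-1)$, and abbreviate
\[ (c_0,c_1,\dots)=\sum c_iq^i,\qquad [i,j,\dots]=\frac1{(1-q^i)(1-q^j)\cdots}. \]
For a smooth quotient stack $Z$ let $\mu(Z)=\sum(-1)^iH^i(Z,\bQ)$ and $\pi(Z)=(1-q)\mu(Z)$. If a constructible subset of $Z$ is stratified by smooth substacks $Z_i$, its \emph{mass} is $\sum q^{\operatorname{codim}Z_i}\mu(Z_i)$, and its \emph{contribution} is $1-q$ times its mass.

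By Poincar\'e duality the mass is a renormalized compactly supported Euler characteristic. It is therefore additive. For Deligne--Mumford stacks it depends only on the coarse space, and it is preserved by bijective morphisms. We use three standard rules.
\begin{enumerate}
\item Passing to a vector bundle does not change $\mu$. For a linear algebraic group $G$, $\mu(BG)$ is the Hilbert series of the invariant polynomials on the Lie algebra of its reductive quotient.
\item In a bundle of linear systems over $\mathcal B$, a subbundle given by $e$ independent conditions contributes $(q^e-q^v)\mu(\mathcal B)$, where $v$ is the rank of the bundle of sections. The term $q^v$ will always be beyond our precision.
\item The mass of a locus of codimension $c$ has weights $\ge2c$. If the locus is irreducible and unirational, its mass is $q^c$ plus terms of weight $\ge2c+2$.
\end{enumerate}
In a stack of dimension $n$, the sign $\equiv$ means equality in weights $\le n$, and a locus of codimension $>n/2$ is called \emph{negligible}. Every locus that we count only by its leading term is visibly unirational.

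\subsection{Moduli of log del Pezzo pairs}
Let $\cP_d$ be the stack of $\bQ$-Gorenstein families of pairs $(X,C)$ such that $-2K_X$ is an ample Cartier divisor, $K_X^2=d$, $C\in|-2K_X|$, and $(X,\frac12C)$ is klt. The singularities of $X$ are Du Val or of type $K_j=\frac1{4j}(1,2j-1)$. There is at most one point of the second kind, except for a family of degree $2$ with two $K_1$ points \cite{AN,Na}. Put $\cP_{d,0}=\cP_d$. For $k\ge1$ let $\cP_{d,k}$ be the reduced stack of pairs with a marked $K_j$ point, $j\ge k$. The following is a form of the Torelli theorem, compare \cite{AN,AEH}.

\begin{pro}\label{torelli}
The stack $\cP_{d,k}$ is smooth. The coarse spaces of its connected components are the $\cF_N$ with invariants $g=d+1$ and $k$, other than $N=(10,6,0)$ and $(10,8,0)$. The pairs with two $K_1$ points have coarse space $\cF_{(10,6,0)}$.
\end{pro}
\begin{proof}
There are no local-to-global obstructions \cite[Proposition 3.1]{HP}, and $H^1(-2K_X)=0$. The versal $\bQ$-Gorenstein deformation of $K_j$ is $\{xy=z^{2j}+\sum_{i<j}t_iz^{2i}\}/\pm1$, and $\cP_{d,k}$ is cut out by $t_0=\dots=t_{k-1}=0$. This gives smoothness.

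The double cover of $(X,C)$ is a K3 surface with ADE singularities, polarized by the pullback of $-K_X$. For a general pair, the involution on its resolution fixes $C$ and $k$ rational curves. Every lattice in the statement arises in this way \cite{AN}, and the period map of each component is birational by the Torelli theorem. It is quasi-finite because polarized K3 surfaces have finite automorphism groups. It is also proper. Indeed, if the periods extend over a disc, the polarized ADE surfaces extend uniquely after a base change. The involution and the section defining $C$ extend with them, and the quotient of the limit lies in $\cP_d$. Zariski's main theorem finishes the proof. The argument for two $K_1$ points is the same.
\end{proof}

\begin{rem}\label{delta}
If a component of $\cP_{d,k}$ contains pairs with a $K_{k+1}$ point, then $\delta=1$. Indeed, the lattice $T'$ of that divisor is the complement of a root in $T$ and has half the discriminant, so $T=T'\oplus A_1$. This identifies $\delta$ whenever two lattices share the same $(g,k)$.
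\end{rem}

We call $C$ \emph{bad} if $(X,\frac12C)$ is not klt. At a smooth point, $I$ always denotes the ideal $(v,u^2)$ of a subscheme of length two.

\begin{lem}\label{local}
At a smooth point, $C$ is bad if and only if it is non-reduced or its equation lies in $\fm^4$ or in some $I^3$. At a singular point $p$, it is bad if and only if it is non-reduced or its equation lies in the following subset $\Lambda_p$ of $\mathcal O_p/\fm_p^2$.
\begin{enumerate}
\item For $A_1$: the zero subspace, of codimension $4$.
\item For $A_2$: two subspaces of codimension $3$, one for each exceptional curve, meeting in codimension $4$.
\item For $A_j$ with $j\ge3$: a subspace of codimension $2$.
\item For $D_j$, $E_j$ and $K_j$: the hyperplane $\fm_p/\fm_p^2$.
\end{enumerate}
Except in case \textup{(1)}, non-reduced germs lie in $\Lambda_p$.
\end{lem}
\begin{proof}
The first statement is the usual description of non-simple curve singularities. At a quotient singularity we apply it to the invariant equation $f(u,v)$ on the smooth cover. For $A_1$, $f$ is even. For $A_j$ with $j\ge2$, a nonzero coefficient of $1$ or $uv$ makes $f$ simple. If both vanish, then $f\in\fm^4$ when $j\ge3$. When $j=2$, $f$ is of type $D_4$ if both $u^3$ and $v^3$ occur, and otherwise lies in $(u,v^2)^3$ or $(v,u^2)^3$. In case (4) all nonconstant invariants have order $\ge4$.
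\end{proof}

\section{Contribution of the Baily--Borel boundary}\label{boundary}

Assume $n\ge3$. For a primitive isotropic plane $J\subset T$, the lattice $K=J^\perp/J$ is negative definite of rank $m=n-2$. Since $T$ is $2$-elementary, it splits as $K\oplus P$, where $P$ is a sum of two of the lattices $U$, $U(2)$, $\langle2\rangle\oplus\langle-2\rangle$, and $J$ is spanned by one isotropic vector from each. Hence the Type II boundary curves correspond to the isometry classes of even $2$-elementary $K$ whose invariants $(a',\delta')$ satisfy
\begin{equation}\label{cusps}
(a',\delta')=(a,\delta),\qquad\text{or}\qquad a'\in\{a-2,a-4\}\ \text{ and }\ \delta'\le\delta ;
\end{equation}
see \cite[\S5]{AE}. The splitting also shows that the stabilizer of $J$ contains $O(K)$.

Let $E$ be an elliptic curve. The abelian variety $E\otimes K$ is polarized by the form of $K$. Let $\kappa(K)$ be the dimension of the $O(K)\times\SL_2$-invariants in the primitive part of $H^m(E\otimes K)=\bigwedge^m(K^\vee\otimes\bQ^2)$. Let $\kappa_N$ be the sum of the $\kappa(K)$ over all boundary curves. It vanishes for odd $n$.

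\begin{pro}\label{bdry}
We have $\sum(-1)^i\IH^i(\cF_N^\ast)\equiv\mu(\cF_N)+\kappa_N\,q^{n/2}$.
\end{pro}
\begin{proof}
Let $IC$ be the intersection complex, placed in degree $0$ on $\cF_N$. The left side is the sum of the compactly supported Euler characteristics of $IC$ on $\cF_N$ and on the boundary strata. By purity \cite{Sa}, $\mathcal H^jIC$ has weights $\le j$. It vanishes for $j\ge n$, and for $j=n-1$ it has finite support. So the only boundary terms of weight $\ge n$ are the groups $H^2_c(B,\mathcal H^{n-2}IC)$ for the boundary curves $B$.

Transversally to $B$, the space $\cF_N^\ast$ is a finite quotient of the cone over an abelian variety isogenous to $E\otimes K$, see \cite{Lo}. Therefore $\mathcal H^{n-2}IC$ is generically the invariant part of its primitive middle cohomology. The group $H^2_c$ consists of the monodromy coinvariants, twisted by $q$. The monodromy on $H^1(E)$ is Zariski dense in $\SL_2$, so this group is $\kappa(K)q^{n/2}$. Poincar\'e duality turns the resulting equality in weights $\ge n$ into the assertion.
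\end{proof}

\begin{pro}\label{kappa}
For $n\ge3$, the nonzero values of $\kappa_N$ are
\[
\begin{array}{|c|l|}\hline
\kappa_N&N\\ \hline
1&(2,0,0),\ (6,4,1),\ (10,4,0),\ (10,6,0),\ (10,8,0),\ (10,10,1)\\
2&(4,4,1),\ (10,6,1),\ (10,8,1)\\
3&(2,2,1)\\
4&(2,2,0),\ (6,6,1)\\ \hline
\end{array}
\]
\end{pro}
\begin{proof}
Let $W\subset O(K)$ be generated by the reflections in vectors of square $-2$ and in vectors of square $-4$ and divisibility $2$. Let $K_i$ be the span of an irreducible factor of $W$, of rank $k_i$. By Steinberg's theorem the exterior powers of $K_i$ are irreducible and distinct. So the $W$-invariants in $\bigwedge^\ast(K_i^\vee\otimes\bQ^2)$ form the ring $\bQ[\theta_i]/(\theta_i^{k_i+1})$, where $\theta_i$ is the polarization. This is an irreducible Lefschetz module of dimension $k_i+1$.

If some $k_i>m/2$, then $\kappa(K)=0$ by the Clebsch--Gordan rule. If $\sum k_i=m$, then $\kappa(K)=h_{m/2}-h_{m/2-1}$, where $h_j$ is the number of $O(K)$-orbits of nonzero monomials of degree $j$ in the $\theta_i$.

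All the lattices $K$ are listed in \cite[Theorem 5.11 and Table 2]{AE}. Those of even rank with no factor of rank $>m/2$ are the following. A star denotes an overlattice of index two, and underlined factors are exchanged by $O(K)$.
\[
\begin{array}{|l|c|c|c||l|c|c|c|}\hline
K&(m,a',\delta')&k_i&\kappa&K&(m,a',\delta')&k_i&\kappa\\ \hline
D_4^2&(8,4,0)&\underline{4,4}&1&E_7D_6A_1&(14,4,1)&7,6,1&1\\
D_4A_1^4&(8,6,1)&4,4&1&E_7D_4A_1^3{*}&(14,4,1)&7,4,3&1\\
D_4^2A_1^2&(10,6,1)&\underline{4,4},2&0&E_8^2&(16,0,0)&\underline{8,8}&1\\
D_6^2&(12,4,1)&\underline{6,6}&1&E_8D_8&(16,2,0)&8,8&1\\
D_6D_4A_1^2&(12,6,1)&6,4,2&1&D_8^2{*}&(16,2,0)&\underline{8,8}&1\\
D_4^2A_1^4{*}&(12,6,1)&\underline{4,4},4&1&E_7^2A_1^2{*}&(16,2,0)&\underline{7,7},2&1\\
D_6A_1^6{*}&(12,6,1)&6,5,1&1&E_8E_7A_1&(16,2,1)&8,7,1&1\\
E_7^2&(14,2,1)&\underline{7,7}&0&D_8E_7A_1{*}&(16,2,1)&8,7,1&1\\
D_6^2A_1^2{*}&(14,4,1)&\underline{6,6},2&0&&&&\\ \hline
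\end{array}
\]
Summing according to \eqref{cusps} gives the result.
\end{proof}

It remains to compute $\pi(\cF_N)$. For $d\ge2$ we write $\sigma_{d,0}$ for $\pi$ of the Gorenstein locus of $\cP_d$, and $\sigma_{d,k}$ for $\pi$ of the stratum with a single $K_k$ point. Each stratum is computed to the precision given by its own dimension $10+d-k$. This suffices for every space containing it.

\section{Gorenstein del Pezzo pairs}\label{gor}

Here $2\le d\le9$ and $n=10+d$. We remove the bad curves from the bundle $|-2K_X|$ over the smooth stack of Du Val del Pezzo surfaces. In that stack, the codimension of a singularity type is its rank. Lines and conics are curves of anticanonical degree $1$ and $2$, and a node is an $A_1$ point.

\subsection{The bad curves}

\begin{pro}\label{bad}
Up to a negligible set, the bad locus is the union of the following loci.
\begin{itemize}
\item[(S)] $C\in\Lambda_p$ for a singular point $p$. The conditions in Lemma \ref{local} are independent, and the curves satisfying them at two points are negligible.
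\item[(L)] For $d\ge4$: $C\ge2\ell$, where the line $\ell$ meets $\operatorname{Sing}X$ exactly in $s\le2$ nodes. This imposes $7-s$ conditions.
\item[(Q)] For $d\ge6$: $C\in\fm_p^4$, where $p$ is a smooth point lying on $s\le2$ lines, none of which meets $\operatorname{Sing}X$. For fixed $p$ this imposes $10-s$ conditions.
\item[(E)] For $d\le3$: $C$ is twice an anticanonical curve; this has codimension $2d$. For $d\ge8$: $C$ contains a double conic, or $X$ is smooth and $C\in I^3$ at a point on no line; these have codimension $9$.
\end{itemize}
In \textup{(L)} the residual linear system is free. In \textup{(Q)} the same holds after blowing up $p$ and removing the lines through $p$.
\end{pro}
\begin{proof}
\emph{Singular points.} The conditions are independent because $-2K_X$ is very ample. Together with the rank of $p$ they give codimension $\ge5$. For $d\ge3$, the quadrics singular at $p$ induce a subspace of codimension $\le1$ in the $1$-jets at another point $p'$. So two bad points give codimension $\ge9$, and they occur only for $d\le7$. For $d=2$, twice an anticanonical curve through $p$ that misses $p'$ shows that the codimension is $\ge7$.

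\emph{Degree two.} Write $X=\{w^2=f_4\}$. A curve $w=f_2$ is isomorphic to the plane quartic $f_4=f_2^2$, and quartics with a non-simple singularity have codimension $7$. The preimage of a reduced conic is bad outside (S) only if the conic and $f_4$ share a component. This also has codimension $\ge7$. Only the double lines remain. From now on $d\ge3$.

\emph{Double lines.} Let $C\ge2\ell$ lie outside (S). By Lemma \ref{local} the singular points on $\ell$ are nodes. If there are $s$ of them, then $2\ell$ is Cartier with square $2s-4$, and $s\le2$ by the Hodge index theorem. The line is cut out by hyperplanes, so $2(-K_X-\ell)$ is nef. It is therefore free and has no higher cohomology. Riemann--Roch gives $7-s$ conditions, so the total codimension is $\ge7$.

\emph{Other double curves.} A linear system of degree $t$ has dimension $\le(t^2/d+t)/2$, by Riemann--Roch and the Hodge index theorem for its moving part. Let $C=2\Gamma+R$ with $\deg\Gamma=e\le d$. These curves have codimension at least $9e/2-5e^2/(2d)$ in $|-2K_X|$. For $e\ge3$ this exceeds $n/2$ unless $e=d=3$, and then equality forces $\Gamma\sim-K_X$. For $e=2$, rounding the two dimensions down gives the bound $9-\lfloor8/d\rfloor$. This is enough for $d=3$, and for singular $X$ with $d\le7$. If $X$ is smooth and $d\ge4$, then $-K_X-\Gamma$ is nef and the codimension is exactly $9$.

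\emph{Quadruple points.} Let $C$ be reduced with multiplicity $\ge4$ at a smooth point $p$. A line $\ell\ni p$ is a component of $C$, and $3\le(C-\ell)\cdot\ell=2-\ell^2$. Hence $\ell$ misses $\operatorname{Sing}X$. Blow up $p$ and contract the $s$ lines through it. We get a del Pezzo surface $X'$ of degree $d-1$, on which the exceptional curve $A$ is a line through $s$ nodes. The curves singular at $p$ form $|-2K_{X'}|$, and those in $\fm_p^4$ are the members containing $2A$.

For $d\ge4$ this gives $3+7-s$ conditions. The point moves in dimension $2-s$, so the codimension on each surface is $8$. For $d=3$, the class $-K_{X'}-A$ is that of a line of square $s/2-1$, and its double has $\max(1,s)$ sections. As $s\le3$, the codimension is $\ge7$.

\emph{The case $I^3$.} Let $C\in I^3$ be reduced of multiplicity $3$ at $p$. A line $\ell\ni p$ would be a component of $C$. If $\ell$ were transverse to the subscheme, $C-\ell$ would still have multiplicity $3$. If $\ell$ contained the subscheme, we would get $(C-\ell)\cdot\ell\ge4$. So no line passes through $p$. The blow-up of $p$ is then a pair of degree $d-1$ whose curve is reduced and has a quadruple point at a smooth point. It determines $(X,C)$ up to finitely many choices. By the previous steps the codimension is $\ge8$ for $d\le4$. It is $\ge9$ for $d\ge5$, with equality only for smooth $X$.
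\end{proof}

By Bertini's theorem, the general member of (L) or (Q) has only one such line or point and lies in no other locus of the list. A curve $2\ell+R$ lies in $\Lambda_p$ for a node $p\in\ell$ exactly when $p\in R$.

\subsection{Degrees $4\le d\le9$}
Put $a_1=1-q^4$, $a_2=1-2q^3+q^4$ and $a_3=1-q^2$. These factors remove (S) at a point of type $A_1$, $A_2$ and $A_{\ge3}$ when the subspaces in $\Lambda_p$ are not permuted. For types $D$ and $E$ the factor is $1-q$. If points or subspaces are permuted, we mark one of them and use its stabilizer.

A surface without moduli has mass $q^{\rm rank}\mu(B\operatorname{Aut}X)$. The automorphism groups and the configurations of lines are classical, and are tabulated in \cite{CP,Vi} when the group is infinite. Three types have moduli, all of degree $4$: smooth, $A_1$, and $2A_1$ with eight lines. The discriminant of the pencil of quadrics identifies their moduli spaces with $M_{0,5}/S_5$, $\mathbb A^1$ and $\mathbb A^1$, which are rationally acyclic.

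An orbit of lines in (L) with stabilizer $G$ contributes $q^{{\rm rank}+7-s}(1-q)^s\mu(BG)$ outside (S). The factor $(1-q)^2$ matters only on the toric sextic with two nodes, where the two conditions are distinct monomials. An orbit of points in (Q) of dimension $2-s$ contributes $q^{{\rm rank}+8}\mu(BG)$. On $\bF_1$, the curves with a quadruple point on the line meet (L) in one further condition. The monomial bases for $d\ge8$ show that all other intersections are negligible. We obtain the following contributions.
\[
\begin{array}{|c|l|l|l|l|l|}\hline
d&X&\text{outside (S)}&\text{(L)}&\text{(Q)}&\text{(E)}\\ \hline
9&\PP^2&[2,3]&&q^8[1,2]&q^9\\ \hline
8&\bF_1&[1,2]&q^7[1,2]&q^8[1,1]+q^8[1]&3q^9\\ \hline
8'&\bF_0&[2,4]&&q^8[1,2]&3q^9\\
&A_1&q[1,2]a_1&&q^9&q^9\\ \hline
7&\text{smooth}&[1,2]&q^7[1,2]+q^7[1,1]&4q^8&\\
&A_1&q[1,1]a_1&q^7[1]+q^8&&\\ \hline
6&\text{smooth}&[2,6]&q^7[1,2]&3q^8&\\
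&A_1,\ 4\text{ lines}&q[1,2]a_1&q^7[1]+q^8&&\\
&A_1,\ 3\text{ lines}&q[1]a_1&q^7&&\\
&2A_1&q^2[1,1]a_1^2&q^7+q^8&&\\
&A_2;\ A_2A_1&q^2[1]a_2+q^3[1,1]a_1a_2&&&\\ \hline
5&\text{smooth};\ A_1&1+q[1]a_1&2q^7&&\\
&2A_1&q^2([1,2]-q^4[1,1])&q^7&&\\
&A_2;\ A_2A_1&q^2[1]a_2+q^3[1,1]a_1a_2&&&\\
&A_3;\ A_4&(q^3+q^4)[1]a_3&&&\\ \hline
\end{array}
\]
The three components of (E) on $\bF_0$ and $\bF_1$ are a double fibre, $I^3$ tangent to a fibre, and a general $I^3$. The components of (Q) for $d=6,7$ come from a general point, from each orbit of lines, and from a point on two lines.

In degree $4$ the contributions outside (S) are as follows.
\[
\begin{array}{|l|l||l|l|}\hline
\text{smooth};\ A_1&1+qa_1&A_3,\ 5\text{ lines}&q^3[1]a_3\\
2A_1,\ 9\text{ lines}&q^2a_1&A_3,\ 4\text{ lines}&q^3a_3\\
2A_1,\ 8\text{ lines}&q^2([2]-q^4[1])&A_2\,2A_1&q^4[1,2]-q^7\\
A_2&q^2(1-q^3)&A_3A_1;\ A_4&2q^4[1]a_3\\
3A_1&q^3([2]a_1-q^4[1])&A_3\,2A_1&q^5[1,2]a_3\\
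A_2A_1&q^3[1]a_1a_2&D_4;\ D_5&q^4+q^5\\
4A_1&q^4[2,4]&&\\ \hline
\end{array}
\]
Here (L) contributes $3q^7$, from the smooth type, from $A_1$, and from $2A_1$ with nine lines. Subtracting the bad loci gives the column $\sigma_{d,0}$ of the table in \S\ref{final}.

\subsection{Degrees $3$ and $2$}
The stack of all cubic surfaces has $\mu\equiv[1,2,3,4]$. The surfaces with a double line have codimension $6$, and the other non-Du Val cubics are negligible. The stack of double planes has $\mu\equiv[1,2,3]$.

To count (S), we mark a singular point. The cubic becomes $wf_2+f_3$, with reductive group $\GL_3\times\Gm$. The branch quartic becomes $z^2f_2+zf_3+f_4$, with reductive group $\GL_2\times\Gm$. Stratify by the corank of $f_2$, and in corank one by the vanishing of $f_3$ on the kernel. The masses are
\[
\begin{array}{|c|c|c|c|c|}\hline
&A_1&A_2\text{ with a marked exceptional curve}&A_{\ge3}&D,E\\ \hline
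d=3&q[1,2]&q^2[1,1]&q^3[1,1,2]&q^4[1,1,2]\\
d=2&q[1,2]&q^2[1]&q^3[1,1]&q^4[1,1,2]\\ \hline
\end{array}
\]
The intersection of the two subspaces at an $A_2$ point is irreducible of codimension $6$, with or without the marking, so it needs no correction. The intersection of (S) and (E) matters only at a node for $d=2$. There the double lines form a conic in the plane of line pairs through the node, which gives a factor $1-q$. Hence
\begin{align*}
\sigma_{3,0}&\equiv[1,2,3,4]-2q^6-q^5\big([1,2]+[1,1]+2[1,1,2]\big),\\
\sigma_{2,0}&\equiv(1-q^4)[1,2,3]-q^5\big([2]+[1]+[1,1]+[1,1,2]\big).
\end{align*}

\section{Del Pezzo pairs of index two}\label{indextwo}

\subsection{Reduction to surfaces of minimal degree}
The next lemma adapts Nakayama's fundamental triplets \cite{Na} to pairs.

\begin{lem}\label{triple}
Let $d\ge2$. The pairs in $\cP_d$ with one non-Gorenstein point correspond bijectively to triples $(\Sigma,B,D)$ with $(\Sigma,\frac12(B+D))$ klt. Here $\Sigma\subset\PP^d$ is a smooth nondegenerate surface of degree $d-1$ or a quadric cone, $H$ is its hyperplane class, $B\in|-K_\Sigma-H|$ and $D\in|-K_\Sigma+H|$.

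The point is of type $K_1$ if the conic $B$ is smooth. Suppose $B=B_1+B_2$ has its node $o$ at a smooth point of $\Sigma$. Then the type is $K_2$ if $o\notin D$. Otherwise it is $K_{1+i_1+i_2}$, where $i_j=(D\cdot B_j)_o$ and $\min(i_1,i_2)=1$. If $o$ is the vertex of the cone, then $o\notin D$ and the type is $K_3$.
\end{lem}
\begin{proof}
Let $Y\to X$ be the minimal resolution, $E$ the chain over the non-Gorenstein point, and $C_Y$ the pullback of $C$. Then $E+C_Y\sim-2K_Y$, and $E\cap C_Y=\emptyset$ by Lemma \ref{local}. The class $H=K_Y+C_Y$ has $H^2=d-1$ and $h^0=d+1$, and it is free by \cite[\S3]{Na}. So it defines a birational morphism $\phi$ onto a surface $\Sigma$ of minimal degree. Put $B=\phi_\ast E$ and $D=\phi_\ast C_Y$. The resulting pair is crepant to $(X,\frac12C)$, hence klt. This excludes $\Sigma=\PP(1,1,e)$ with $e\ge3$, where $B$ and $D$ have degrees $2$ and $2e+2$ and both vanish to order $\ge2$ at the vertex.

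Now $\phi^\ast B=E+K_{Y/\Sigma}$ and $\phi^\ast D=C_Y+K_{Y/\Sigma}$. Thus $Y$ dominates the blow-up of the scheme $B\cap D$, and $X$ is obtained from that blow-up by contracting the transform of $B$.

Conversely, for any triple the scheme $B\cap D$ is curvilinear. On its blow-up the transforms $B',D'$ are disjoint and $D'\sim B'+2H$. So $|D'|$ is free, contracts exactly $B'$, and gives a pair in $\cP_d$. Near $o\in D$ the blow-up is $uv=s\,f(u,v)$, where $f$ is the equation of the smooth germ $D$. This is an $A_{i_1+i_2-1}$ point, which gives the stated types.
\end{proof}

Suppose $o$ is a smooth point of $\Sigma$. Then the reductive quotient of $\operatorname{Aut}(\Sigma,B)$ is $\Gm^2$, extended for $d\le3$ by the exchange of $B_1$ and $B_2$. A stratum with given $(i_1,i_2)$ is a linear system minus two coordinate hyperplanes. Before the bad curves are removed, its series is
\begin{equation}\label{one}
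(1-q)^2[1,1]=1 .
\end{equation}
The exchange does not alter this for $(i_1,i_2)=(1,1)$, since it commutes with the remaining torus.

\subsection{Scrolls of degree at least three}
Let $d\ge4$ and $m=9-d$, and first let $B$ be smooth. It is a section of square $m-4$. The pair $(\Sigma,B)$ is unique, and its automorphism group has series $[1,2]$. Placing $B$ at $x=\infty$, we write $D$ as $f_3x^3+f_2x^2+f_1x+f_0$, with binary forms of degrees $m$, $4$, $8-m$ and $12-2m$. The double cover is crepant to
\[ y^2=x^3+f_2x^2+f_1f_3x+f_0f_3^2 .\]
So the triple is klt if and only if $f_3\ne0$, the discriminant is nonzero, and this Weierstrass equation is minimal.

The equations with a double section depend on $11$ of the $28-2m$ parameters and are negligible. So are those with two non-minimal points, which are isotrivial and form a locus of dimension $\le1$.

Non-minimality at $t=0$ means that the cubic lies in $(x-\beta_0-\beta_1t,\,t^2)^3$. Let $j=\operatorname{ord}_0f_3$. Then $\max(2-j,0)$ of the $\beta_i$ are free and the others vanish. For fixed $\beta$ there are $2$, $\max(4-j,0)$ and $\max(6-2j,0)$ conditions on $f_2$, $f_1$ and $f_0$. The stabilizer of the point has series $[1,1]$. Hence this stratum contributes $q^{e_j}[1]$, where $e_0,\dots,e_5$ are $9,8,7,5,5,6$.

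The conditions on $f_0$ are independent except for $(m,j)=(4,0),(5,1),(5,0)$. In the first two cases one condition is lost and the stratum is still negligible. In the last case $D$ is a singular plane quintic. Non-simple quintics have codimension $8$ among all quintics, so this stratum is negligible too. Thus
\begin{equation}\label{scroll}
\sigma_{d,1}\equiv(1-q^{m+1})[1,2]-(q^{e_0}+\dots+q^{e_m})[1].
\end{equation}

Now let $B$ be a section plus the fibre $t=0$. The forms have degrees $m-3$, $3$, $9-m$ and $15-2m$, so $d\le6$. The Weierstrass equation is the quadratic twist by $t$ of the one above. The curves with a double section form a locus of dimension $\le3$. Non-minimality at $t\neq0$ has codimension $\ge e_{m-3}$, also within each stratum $(i_1,i_2)$. Both are negligible. On the fibre $t=0$ the only remaining bad case is a triple point of $D$. It imposes five conditions and requires $o\notin D$. Therefore
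\[ \sigma_{d,2}\equiv(1-q^5)[1]\qquad(d=4,5,6), \]
and \eqref{one} needs no correction. Since $D\cdot B_1=3$ and $D\cdot B_2=6-d$, the strata with $o\in D$ have $k=3,4,5$ for $d=5$, and $k=3,4,4,5$ for $d=4$.

\subsection{Planes and quadrics}
Three cases remain: a conic and a plane quartic ($d=2$), a plane section and a cubic section of a quadric ($d=3$), and a line and a plane quintic (the Veronese surface, $d=5$).

Counting monomials, and counting the curves $2\Gamma+R$, shows that the curves $D$ that are non-reduced or non-simple at a smooth point have codimension $\ge7$, and $\ge8$ for quintics. The one exception is a double ruling of the cone, which has codimension $6$. These loci are negligible for $k\le2$ and on the cone. Otherwise $B+D$ is bad at a smooth point of $B$ exactly when $B$ and $D$ share a component, or $D\in\fm^3$, or $D\in I^2$ for the subscheme contained in $B$. The last two impose six conditions each, and seven together. Two such points are negligible.

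\emph{The Veronese surface.} The inclusion $B\subset D$ imposes six conditions. It adds $3$, $2$ and $2$ conditions to the two loci above and to their intersection. The series of this stratum is
\[ (1-q^6)[1,2]-q^5(2+q)[1]\equiv(1,1,2,2,3,1,0,0). \]
It has no further degeneration, and it is $\cF_{(6,4,0)}$.

\emph{The quadrics.} If $B$ is smooth, the group has series $[2]$ for the smooth quadric and $[1,2]$ for the cone. The inclusion $B\subset D$ is negligible, and the vertex gives a factor $a_1$. Hence
\[ \sigma_{3,1}\equiv[2]-q^5(2-q)[1]+q\big([1,2]a_1-2q^5\big). \]
If $B$ is a pair of lines and $o\notin D$, we start from $(1-q)[1,2]=[2]$. As $D\cdot B_j=3$, only the triple point occurs. So $\sigma_{3,2}\equiv[2]-q^5$. The $K_3$ stratum on the cone has the same series, and it is $\cF_{(10,4,0)}$.

\emph{The plane.} Both loci occur, so $\sigma_{2,1}\equiv\sigma_{2,2}\equiv[2]-2q^5$.

The strata with $o\in D$ have $k=3,4,5$ for $d=3$, and $k=3,4,5,6$ for $d=2$. In them, bad points on $B$ are impossible for $d=3$ and still have codimension $\ge5$ for $d=2$. The other bad curves have codimension $\ge7-(k-2)$. So \eqref{one} needs no correction, except possibly for the largest $k$. Those two strata are $\cF_{(12,2,1)}$ and $\cF_{(14,2,0)}$, and they have $\pi\equiv1$ by Propositions \ref{bdry}, \ref{kappa} and \ref{free}.

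\subsection{Two $K_1$ points}
By \cite{Na} the surface is $y_1y_2=f_8$ in $\PP(1,1,4,4)$. Since $C$ avoids both points, we can write it as $y_1+y_2+f_4=0$. The group acting on $(f_4,f_8)$ is $\GL_2$, and the double cover is crepant to $y^2=x(x^2+f_4x+f_8)$. Non-minimal equations have codimension $5$, and a vanishing discriminant is negligible. So
\[ \pi(\cF_{(10,6,0)})\equiv[2]-q^5 .\]
The involution $y_1\leftrightarrow y_2$ exchanges the two points. Hence this stratum occurs once in $\cP_2$, in codimension $2$, and once in $\cP_{2,1}$, in codimension $1$.

\section{The lattices with $g\le2$}\label{low}

\subsection{Del Pezzo pairs of degree one}
The K3 surface has degree $2$, so it is unigonal or a double plane.

In the unigonal case it is $y^2=x^3+A(s^2)x+B(s^2)$ with $\deg A\le4$ and $\deg B\le6$, and the involution is $s\mapsto-s$. The group is the normalizer of a maximal torus in $\GL_2$. As in Proposition \ref{torelli}, this divisor of $\cP_1$ has coarse space $\cF_{(10,8,0)}$. Put $t=s^2$. The equation is non-minimal at $s=0$ when $t^2\mid A$ and $t^3\mid B$, and similarly at $\infty$. The remaining bad equations form a locus of dimension $\le1$. So
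\[ \pi(\cF_{(10,8,0)})\equiv[2]-q^5 .\]

In the other case the involution acts on the plane by a reflection. In affine coordinates $u,v$ centred at its isolated fixed point $o$, the sextic is $f=f_0+f_2+f_4+f_6$, and the group is $\GL_2\times\Gm$. A $K_k$ point of $X$ corresponds to an $A_{2k-1}$ point of the sextic at $o$. The bad sextics are the following.
\begin{enumerate}
\item Those with $f_0=f_2=0$.
\item Those in $\fm^4$ at a point at infinity, or in $I^3$ there with direction towards $o$. These form two loci of codimension $5$. The other invariant direction forces a quadruple point.
\item Those with a double line through $o$. The codimension is $6$, and $5$ among the sextics through $o$.
\item Those with $f_6=0$, with a double invariant conic or cubic, or with two non-simple points $\pm p$.
\end{enumerate}
Case (4) is always negligible. Indeed, $f_6=0$ imposes at least six conditions in each family below. Outside (3), the rest has dimension $\le2$, and $\le1$ if $f_0=0$. Here we use that the line $op$ is double if $p$ is a quadruple point or if $f_0=0$. Hence
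\begin{align*}
\pi(\cF_{(9,9,1)})&\equiv(1-q^4)[1,2]-2q^5+q[2]\equiv(1,2,2,3,2,1),\\
\pi(\cF_{(10,8,1)})&\equiv(1-q^3)[1,2]-3q^5\equiv(1,1,2,1,2,-2).
\end{align*}

For $k\ge2$ we normalize $f_2=u^2$, which leaves a group with series $[1,1]$. Modulo $u^2$ we have $f=c_1v^4+c_2uv^3+c_3v^6+c_4uv^5$. The stack $\cP_{1,3}$ is given by $c_1=0$, and $\cP_{1,4}$ by the further equation $4c_3=c_2^2$. The component of $\cP_{1,5}$ with $\delta=0$ is $c_1=c_2=c_3=0$, by Remark \ref{delta}. These are affine spaces in which (3) is a linear subspace of codimension $6-k$. Outside (3), case (2) still has codimension $\ge5$ and is negligible. So for $N=(11,7,1),(12,6,1),(13,5,1),(14,4,0)$ we have
\[ \pi(\cF_N)\equiv(1-q^{6-k})[1]. \]

\subsection{The case $g=1$}

\begin{pro}\label{genusone}
We have $\pi(\cF_{(10,10,1)})\equiv(1,1,1,1,1,-1)$. For $1\le k\le7$,
\[ \pi(\cF_{(10+k,10-k,1)})\equiv\big(1-q^{\max(5-k,1)}\big)[1]. \]
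\end{pro}
\begin{proof}
For $k\ge1$ the general surface is the double cover of a rational elliptic surface, branched along a fibre $I_k$ at $t=0$ and a smooth fibre at $\infty$. For $k=0$ it is the double cover of a Halphen surface of index two, branched along a smooth fibre \cite[\S4]{AE}. The Halphen surface is determined by its Jacobian and a point of order two on the fibre at $t=0$ \cite[Chapter V]{CD}. In both cases $\cF_N$ is finite over $\cF_{(10,8,0)}$. For $k=0$ this map comes from the canonical overlattice $T\subset U^2\oplus E_8(2)$. So $\cF_N$ is the normalization of its image in the function field of these data.

Write the rational elliptic surface as $y^2=x^3+f_2x^2+f_4x+f_6$, with $\deg f_i\le i$. Tate's algorithm gives the following normal forms.
\begin{itemize}
\item For $k=0$: $t\mid f_6$.
\item For $k=1,2,4,5,6$: $t^{\lceil k/2\rceil}\mid f_4$ and $t^k\mid f_6$.
\item For $k=3$: $x^3+(\beta x+\gamma t)^2$ modulo $t\,(x,t)^2$, with $(\beta,\gamma)$ taken up to sign.
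\item For $k=7$: $f_4=t^3(\beta+\beta't)$ and $f_6=\beta^2t^6/(4f_2(0))$.
\end{itemize}
The group consists of $\Gm^2$ and the admissible translations of $x$. The normal forms are parametrized by affine spaces, with $f_2(0)\neq0$ when $k=7$. Non-minimality of the K3 surface over $t=0$ is a linear subspace of codimension $\max(5-k,1)$. For $k\ge4$ it is $f_2(0)=0$.

The quotient of the good locus is normal, and it is finite over $\cF_{(10,8,0)}$. For $k\le3$ this holds because the weighted homogeneous map to $(A,B)$ vanishes only at the origin, modulo translations. For $k\ge4$ the normal form parametrizes the closed locus with a fibre $I_{\ge k}$, and the translation is recovered from the critical point of the cubic. So this quotient is $\cF_N$.

For $k\le4$, non-minimality at $\infty$ imposes five conditions. For $k\ge5$ it lies in the corresponding locus for $k=4$, which has dimension $1$. The remaining bad equations also have dimension $\le1$. So the only further correction is $-q^5$ for $k=0$.
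\end{proof}

\subsection{The remaining lattices}

\begin{pro}\label{free}
The intersection cohomology of $\cF_N^\ast$ is that of $\PP^n$ if $g=0$, if $n\le2$, or if $N$ is one of $(10,10,0)$, $(12,2,1)$, $(14,2,0)$, $(14,6,0)$, $(14,4,1)$, $(15,3,1)$, $(16,2,1)$, $(17,1,1)$.
\end{pro}
\begin{proof}
By \cite[Theorem 1.2]{WW}, which includes earlier results of Igusa, Vinberg and others, the algebra of modular forms is free for $O^+(U^2\oplus A_1^j)$ with $1\le j\le4$, and for $\widetilde O^+(U^2\oplus D_j)$ with $3\le j\le8$. For each listed lattice, $T$ or $T^\vee(2)$ is one of these. If $g=0$ and $n\ge4$, then $T(\frac12)$ is odd unimodular with even sublattice $U^2\oplus D_{n-2}$, where $D_2=A_1^2$. In all these cases $\cF_N^\ast$ is a finite image of a weighted projective space, and the claim follows.

Let $g=0$ and $n=3$. Then $T$ lies between $2M$ and $M=U^2\oplus A_1$. So $\cF_N^\ast$ is a finite image of the Igusa quartic, which is resolved by $\overline M_{0,6}$. Its intersection cohomology is therefore even and of Tate type. The even sublattice of $T(\frac12)$ is $U^2\oplus\langle-4\rangle$. By \cite{Br,BLMM}, $b_2-1$ is at most the dimension of the space of Jacobi cusp forms of weight $3$ and index $2$, which is zero \cite{EZ}.

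If $n=2$, then $T$ lies between $2M$ and $M=U^2$. So $\cF_N^\ast$ is a finite image of $X(2)\times X(2)=\PP^1\times\PP^1$, and a reflection in $O^+(T)$ exchanges the two factors. If $n\le1$, then $\cF_N^\ast$ is $\PP^1$ or a point.
\end{proof}

\section{Proof of the main theorems}\label{final}

Expanding the formulas of \S\ref{gor} and \S\ref{indextwo} gives the following table. For $d=5$ the second column refers to the scroll.
\[
\begin{array}{|c|l|l|l|l|}\hline
d&\sigma_{d,0}&\sigma_{d,1}&\sigma_{d,2}&k\text{ with series }1\\ \hline
9&1,0,1,1,1,1,2,1,1,0&1,0,1,0,1,0,1,0,1,-1&&\\
8&1,1,2,2,3,3,4,3,2,-3&1,1,1,1,1,1,1,1,0&&\\
8'&1,1,2,2,4,2,4,2,4,-4&&&\\
7&1,2,4,5,7,7,8,5,0&1,1,2,1,2,1,2,0,0&&\\
6&1,2,5,7,10,8,9,1,-2&1,1,2,2,2,1,1,0&1,1,1,1,1&\\
5&1,1,3,5,8,5,4,-1&1,1,2,2,3,0,1,-1&1,1,1,1,1&3,4,5\\
4&1,1,3,4,8,4,2,-4&1,1,2,2,3,1,0&1,1,1,1,1&3,4,4,5\\
3&1,1,2,3,5,2,0&1,1,2,2,3,0,0&1,0,1,0,1,-1&3,4,5\\
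2&1,1,2,3,3,0,0&1,0,1,0,1,-2&1,0,1,0,1,-2&3,4,5,6\\ \hline
\end{array}
\]
There are three further strata, all closed: $\cF_{(6,4,0)}$, $\cF_{(10,4,0)}$ and $\cF_{(10,6,0)}$. Their series were found in \S\ref{indextwo}. Of the two $K_4$ strata for $d=4$, one is closed and is $\cF_{(10,2,0)}$.

\begin{proof}[Proof of Theorems \ref{mthm1} and \ref{mthm2}]
Let $g\ge3$. By Proposition \ref{torelli} and Remark \ref{delta}, $\pi(\cF_N)$ is the sum of the series of its strata, each multiplied by $q^{\rm codim}$. For example, for $d=4$ we find in turn
\begin{align*}
\pi(\cF_{(9,3,1)})&\equiv(1,2,1),\\
\pi(\cF_{(8,4,1)})&\equiv\sigma_{4,2}+q\,\pi(\cF_{(9,3,1)})\equiv(1,2,3,2,1),\\
\pi(\cF_{(7,5,1)})&\equiv\sigma_{4,1}+q\,\pi(\cF_{(8,4,1)})\equiv(1,2,4,5,5,2),\\
\pi(\cF_{(6,6,1)})&\equiv\sigma_{4,0}+q\,\pi(\cF_{(7,5,1)})\equiv(1,2,5,8,13,9,4,-4).
\end{align*}
Add the other rows in the same way, and use \S\ref{low} for $g\le2$. With Proposition \ref{kappa} we get
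\[ \pi(\cF_N)+\kappa_Nq^{n/2}\equiv(p_0,p_1,\dots) \]
for every lattice not covered by Proposition \ref{free}, with the $p_j$ of Theorem \ref{mthm2}. By Proposition \ref{bdry},
\[ \sum(-1)^i\IH^i(\cF_N^\ast)\equiv\frac{(p_0,p_1,\dots)}{1-q}. \]
Each $\IH^i$ is a polarizable Hodge structure of weight $i$. So there is no cancellation, and this identity determines $\IH^i$ for $i\le n$. Poincar\'e duality gives the other degrees. Theorem \ref{mthm1} follows by taking partial sums.
\end{proof}

\begin{rem}
The geometric count and the lattice computation of \S\ref{boundary} are independent, so they check each other. For even $n\ge4$, hard Lefschetz requires the coefficient of $q^{n/2}$ in $\pi(\cF_N)$ to be at least $-\kappa_N$. It equals $-\kappa_N$ in every case except $P_2^\ast$, which has one primitive class in the middle degree.
\end{rem}

\end{document}
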